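\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bL}{\bar L}
\newcommand{\V}{\mathsf{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Proj}{Proj}

\title{Gradient-free optimization of highly smooth functions:\\ an elementary analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Akhavan, Chzhen, Pontil and Tsybakov established convergence rates for two zero-order
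methods, randomized over the $\ell_2$ and the $\ell_1$ sphere, on highly smooth functions
that are strongly convex, gradient dominant, or merely bounded below. We give a short
self-contained proof of these rates, for the same algorithms, parameters and almost
adversarial noise, in every dimension and over the whole range of horizons. The two query
points are opposite vertices of a box. Comparing the diagonals of this box with its edges
gives a single inequality that controls both the bias and the variance of both estimators.
It replaces the Poincar\'e inequalities on the two spheres as well as the divergence theorem.
One telescoping sum then handles the gradient dominant and strongly convex cases, with no
splitting of the time axis.
\end{abstract}

\section{Introduction}

We consider the minimization of a smooth function $f:\R^d\to\R$ over a closed convex set
$\Theta$ when only noisy values of $f$ are available. The value
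$f^\star\triangleq\inf_{x\in\Theta}f(x)$ is supposed finite. Starting from a deterministic
$x_1\in\Theta$, the methods under study iterate
\begin{equation}\label{eq:algo}
x_{t+1}=\Proj_\Theta(x_t-\eta_t g_t),\qquad t\ge1,
\end{equation}
where $g_t$ is computed from two queries placed symmetrically about $x_t$ in a random
direction. A kernel weight, going back to \citet{PT90}, turns H\"older smoothness of order
$\beta$ into faster rates. The direction is drawn from the $\ell_2$ sphere \citep{BP16} or
from the $\ell_1$ sphere \citep{ACPT22,ACPT23}.

The main result of \citet{ACPT23} is a set of upper bounds for these two methods, which
improve on those of \citet{APT20} and \citet{NG22}. Their proof treats the spheres
separately. The bias is obtained from the divergence theorem and the moments of the uniform
law on each ball. The variance rests on the Poincar\'e inequality on the Euclidean sphere in
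one case. In the other it rests on a weighted Poincar\'e inequality on the $\ell_1$ sphere,
whose proof begins in \citet{ACPT22} and ends with the computation of a spectral norm. The
resulting recursions are solved separately before and after the time at which the step size
starts to decrease.

Our purpose is to prove the same bounds by simpler means. There are three steps.
\begin{itemize}
\item After rescaling, the two estimators have the same form. We use only its symmetry under
sign changes and permutations of coordinates, and the moments of one coordinate.
\item One inequality (Lemma~\ref{lem:box}), proved by flipping signs and swapping two
coordinates, gives the variance when applied to $f$ and the bias when applied to a kernel
average of $f$.
\item One telescoping sum (Lemma~\ref{lem:sum}) solves the recursions for decreasing steps,
including their initial constant phase.
\end{itemize}
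Nothing beyond elementary calculus and probability is used without proof.

Several later works are related. \citet{JEA25} treat all $\ell_p$ spheres for Lipschitz
losses, by means of concentration theorems for the cone measure. \citet{Zhang26} and
\citet{Loginov26} show that the strongly convex rate below is optimal in $d$ and $T$ for
$\beta>2$. They also prove it again, but for other estimators, which use several radii or a
whole orthonormal frame at each step. We do not revisit lower bounds, including those of
\citet{ACPT23}.

\subsection{Summary of the upper bounds}

Let $f$ be $\beta$-H\"older, $\beta\ge2$, with $\bL$-Lipschitz gradient, and let
$\Theta=\R^d$. The following bounds of \citet{ACPT23} hold for both methods after $2T$
queries. Here $\lesssim$ hides the dependence on $\beta$, the kernel, the smoothness
constants, the noise level and the initial error. Section~\ref{sec:upper} gives the complete
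statements, including the constrained case.

\paragraph{Smoothness alone.} For $T\ge d^{1/\beta}$, an iterate $x_S$ chosen at random satisfies
\[
\E\norm{\nabla f(x_S)}^2\lesssim\Big(\frac{d^2}{T}\Big)^{\frac{\beta-1}{2\beta-1}}.
\]

\paragraph{Smoothness and gradient dominance.} If $f$ is $\alpha$-gradient dominant,
$\mu=\bL/\alpha$ and $T\gtrsim\mu d^{2-\beta/2}$, the last iterate satisfies
\[
\E[f(x_T)-f^\star]\lesssim\frac{d}{\alpha T}
+\frac1\alpha\Big(\frac{\mu d^2}{T}\Big)^{\frac{\beta-1}{\beta}}.
\]

\paragraph{Smoothness and strong convexity.} If $f$ is $\alpha$-strongly convex and
$T\gtrsim d^{2-\beta/2}$, a weighted average $\hat x_T$ of the iterates satisfies
\[
\E[f(\hat x_T)-f^\star]\lesssim\frac{d}{\alpha T}
+\frac1\alpha\Big(\frac{d^2}{T}\Big)^{\frac{\beta-1}{\beta}}.
\]

\subsection{Notation}

We write $[k]=\{1,\dots,k\}$, $\norm{\cdot}_p$ for the $\ell_p$ norm, $\norm{\cdot}$ for the
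Euclidean norm and the induced operator norm of multilinear forms, and $e_1,\dots,e_d$ for
the canonical basis. The integer $\ell$ is the largest one strictly below $\beta$. The letter
$C$ stands for constants that depend only on $\beta$, the kernel $K$ and, where it appears,
the number $c$ in \eqref{eq:balanced}. Section and table numbers in \citet{ACPT23} refer to
the arXiv version of June 2023.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} defines the function classes and proves the key inequality.
Section~\ref{sec:algo} describes the estimators and bounds their bias and variance.
Section~\ref{sec:upper} states the convergence rates, which are derived in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Classes of functions}

The following condition is in force throughout.

\begin{assumption}\label{ass:f}
For some $\beta\ge2$ and $L,\bL>0$, the function $f$ is $\ell$ times continuously
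differentiable and, for all $x,z\in\R^d$,
\[
\norm{f^{(\ell)}(x)-f^{(\ell)}(z)}\le L\norm{x-z}^{\beta-\ell},\qquad
\norm{\nabla f(x)-\nabla f(z)}\le\bL\norm{x-z}.
\]
\end{assumption}

Integrating the gradient along a segment gives
\begin{equation}\label{eq:smooth}
f(z)\le f(x)+\ip{\nabla f(x)}{z-x}+\tfrac{\bL}{2}\norm{z-x}^2 .
\end{equation}
When $\Theta=\R^d$, the choice $z=x-\nabla f(x)/\bL$ yields
\begin{equation}\label{eq:self}
\norm{\nabla f(x)}^2\le2\bL\,(f(x)-f^\star).
\end{equation}

\begin{definition}
Let $\alpha>0$. The function $f$ is \emph{$\alpha$-gradient dominant} if
$\norm{\nabla f(x)}^2\ge2\alpha(f(x)-f^\star)$ for all $x$. It is
\emph{$\alpha$-strongly convex} if
$f(z)\ge f(x)+\ip{\nabla f(x)}{z-x}+\frac\alpha2\norm{z-x}^2$ for all $x,z$.
\end{definition}

\subsection{Diagonals and edges of a box}

Call a random vector $\theta\in\R^d$ \emph{symmetric} if its law is preserved by sign changes
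and by permutations of the coordinates, and set $M_q\triangleq\E|\sqrt d\,\theta_1|^q$.

\begin{lemma}[Box inequality]\label{lem:box}
Let $\theta$ be bounded and symmetric, and let $\Lambda,\gamma\ge0$. Let $\phi:\R^d\to\R$ be
differentiable, with $\nabla\phi$ being $\Lambda R^\gamma$-Lipschitz on $\{\norm u\le R\}$
for each $R>0$. Then
\[
\frac d4\,\E\big(\phi(\theta)-\phi(-\theta)\big)^2
\le4M_2\norm{\nabla\phi(0)}^2+20M_{2\gamma+4}\,\Lambda^2 .
\]
\end{lemma}

\begin{proof}
Put $D_i(u)=\phi(u)-\phi(u-2u_ie_i)$, the increment of $\phi$ along an edge of the box with
vertices $(\pm u_1,\dots,\pm u_d)$.

\emph{Flipping signs.} Let $\varepsilon$ be uniform on $\{-1,1\}^d$. Expand any function on
this cube in the orthonormal basis of monomials,
$F(\varepsilon)=\sum_{A\subseteq[d]}c_A\prod_{i\in A}\varepsilon_i$. Then
\[
\E\big(F(\varepsilon)-F(-\varepsilon)\big)^2=4\sum_{|A|\text{ odd}}c_A^2
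\le4\sum_A|A|\,c_A^2=\sum_{i}\E\big(F(\varepsilon)-F(\varepsilon-2\varepsilon_ie_i)\big)^2 .
\]
Apply this to $F(\varepsilon)=\phi(\varepsilon_1\theta_1,\dots,\varepsilon_d\theta_d)$ for
fixed $\theta$, and average over $\theta$. By symmetry,
\begin{equation}\label{eq:enflo}
\E\big(\phi(\theta)-\phi(-\theta)\big)^2\le\sum_i\E D_i(\theta)^2 .
\end{equation}

\emph{Swapping coordinates.} Fix $i,j\in[d]$, possibly equal, and let $\theta'$ be $\theta$
with coordinates $i$ and $j$ exchanged. By the mean value theorem,
$D_i(\theta')=2\theta_j\,\partial_i\phi(w)$, where $w$ is obtained from $\theta'$ by
replacing its $i$th coordinate with a number in $[-|\theta_j|,|\theta_j|]$. Thus
$\norm w\le\norm\theta$. Moreover, $w$ agrees with $\theta$ outside $\{i,j\}$, so that
$\norm{w-\theta}^2\le4(\theta_i^2+\theta_j^2)$. Write
$\Lambda_\theta=\Lambda\norm\theta^\gamma$. Since $\theta'$ has the law of $\theta$,
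\[
\E D_i(\theta)^2=\E D_i(\theta')^2
\le8\,\E\Big[\theta_j^2\Big((\partial_i\phi(\theta))^2
+4\Lambda_\theta^2(\theta_i^2+\theta_j^2)\Big)\Big].
\]
Average over $j$ and sum over $i$. Using
$\norm{\nabla\phi(\theta)}^2\le2\norm{\nabla\phi(0)}^2+2\Lambda_\theta^2\norm\theta^2$ and
$\norm\theta^4\le d\norm\theta_4^4$, we get
\begin{align*}
\sum_i\E D_i(\theta)^2
&\le\E\Big[\frac8d\norm\theta^2\norm{\nabla\phi(\theta)}^2
+32\Lambda_\theta^2\Big(\frac{\norm\theta^4}{d}+\norm\theta_4^4\Big)\Big]\\
&\le\frac{16}d\norm{\nabla\phi(0)}^2\,\E\norm\theta^2
+80\Lambda^2\,\E\big[\norm\theta^{2\gamma}\norm\theta_4^4\big].
\end{align*}
Finally, $\E\norm\theta^2=M_2$. With $Z=\sqrt d\,\theta$, the monotonicity of power means gives
\[
d\norm\theta^{2\gamma}\norm\theta_4^4
=\Big(\frac1d\sum_iZ_i^2\Big)^{\gamma}\,\frac1d\sum_iZ_i^4
\le\frac1d\sum_i|Z_i|^{2\gamma+4},
\]
and the right-hand side has mean $M_{2\gamma+4}$.
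\end{proof}

Inequality \eqref{eq:enflo} is due to \citet{Enflo69}, and its Fourier proof is standard.
Reflections were used in variance estimates by \citet{Klartag09} and \citet{BCE13}, and
transpositions are a usual device in Stein's method of exchangeable pairs
\citep[see][]{Chatterjee05}. Here the swap separates the length of the $i$th edge from the
$i$th partial derivative. Without it, one would bound
$\sum_i\theta_i^2(\partial_i\phi)^2$ through $\max_i\theta_i^2$ and lose a logarithmic
factor. We have not met Lemma~\ref{lem:box} in the literature. Unlike a Poincar\'e
inequality, it needs a Lipschitz gradient, which the present problem provides.

\section{Algorithms}\label{sec:algo}

Let $r$ be uniform on $[-1,1]$. The kernel $K:[-1,1]\to\R$ satisfies\footnote{\citet{ACPT23}
write these conditions as integrals in $\mathrm dr$. They must be read as expectations,
since otherwise $g_t$ estimates $\frac12\nabla f(x_t)$.}
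\begin{equation}\label{eq:kernel}
\E[rK(r)]=1,\qquad\E[r^jK(r)]=0\ \ (j=0,2,3,\dots,\ell),\qquad
\kappa\triangleq\E K(r)^2<\infty .
\end{equation}
We set $\kappa_\beta\triangleq\E[|r|^\beta|K(r)|]$, and note that $\kappa\ge1$ by the
Cauchy--Schwarz inequality.

\paragraph{The $\ell_2$ and $\ell_1$ randomizations.} Fix $p\in\{1,2\}$. At time $t$, draw
independently a copy $r_t$ of $r$ and a vector $\zeta_t$ uniform on the unit $\ell_p$
sphere. For a parameter $h_t>0$, observe
\[
y_t=f(x_t+h_tr_t\zeta_t)+\xi_t,\qquad y_t'=f(x_t-h_tr_t\zeta_t)+\xi_t',
\]
and put
\[
g_t=\frac d{2h_t}(y_t-y_t')K(r_t)\,\zeta_t\quad(p=2),\qquad
g_t=\frac d{2h_t}(y_t-y_t')K(r_t)\sign(\zeta_t)\quad(p=1).
\]

\begin{assumption}\label{ass:noise}
For every $t$, the pair $(\zeta_t,r_t)$ is independent of $(x_t,\xi_t,\xi_t')$, and
$\E\xi_t^2$ and $\E(\xi_t')^2$ are at most $\sigma^2$.
\end{assumption}

This is the noise model of \citet{ACPT23}, and it is also in force throughout. The noise need
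not be centered or independent over time.

\paragraph{A common form.} Define a direction $\theta_t$, a unit vector $n_t$ and a
\emph{radius} $\tau_t$ by
\[
(\theta_t,n_t,\tau_t)=(\zeta_t,\ \zeta_t,\ h_t)\quad(p=2),\qquad
(\theta_t,n_t,\tau_t)=\Big(\sqrt d\,\zeta_t,\ \frac{\sign(\zeta_t)}{\sqrt d},\
\frac{h_t}{\sqrt d}\Big)\quad(p=1).
\]
The factor $\sqrt d$ between the two scales was noticed by \citet[Section~3.2]{ACPT23} in the
noiseless case. Dropping the index $t$, both estimators become
\begin{equation}\label{eq:g}
g=\frac d{2\tau}\big(f(x+\tau r\theta)-f(x-\tau r\theta)+\xi-\xi'\big)K(r)\,n,
\qquad\norm n=\ip n\theta=1 .
\end{equation}
The law of $(\theta,n)$ is preserved when the same sign change or permutation acts on both
vectors. Hence $\E n=0$, and $\E[nn^\top]$ and $\E[n\theta^\top]$ are multiples of the
identity. Taking traces,
\begin{equation}\label{eq:iso}
\E[nn^\top]=\E[n\theta^\top]=I/d .
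\end{equation}

To bound the moments, let $W$ have independent standard Gaussian ($p=2$) or standard Laplace
($p=1$) coordinates, so that $\E|W_1|^p=1$. Its density is a function of $\norm W_p$. By
polar coordinates, $W/\norm W_p$ therefore has the law of $\zeta$ and is independent of
$\norm W_p$. For $q\ge2$, Jensen's inequality gives
\begin{equation}\label{eq:moments}
\E|W_1|^q=\E\norm W_p^q\;\E|\zeta_1|^q\ge d^{q/p}\,\E|\zeta_1|^q=M_q .
\end{equation}
So $M_q$ is bounded independently of $d$, with $M_2\le1$ for $p=2$ and $M_2\le2$ for $p=1$.

\subsection{Bias of both randomizations}

\begin{lemma}[Bias]\label{lem:bias}
For both estimators and all $d\ge1$,
\[
\norm{\E[g_t\mid x_t]-\nabla f(x_t)}\le b_t\triangleq
\sqrt{20M_{2\beta}}\;\kappa_\beta L\tau_t^{\beta-1}.
\]
\end{lemma}

\begin{proof}
By Assumption~\ref{ass:noise}, we may condition on $(x,\xi,\xi')$ and treat these as
constants. Let
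\[
\psi(u)=\tau^{-1}\E[K(r)f(x+\tau ru)]-\ip{\nabla f(x)}u,\qquad
\nabla\psi(u)=\E[rK(r)\nabla f(x+\tau ru)]-\nabla f(x).
\]
Then $\nabla\psi(0)=0$. We check that $\psi$ satisfies the hypothesis of Lemma~\ref{lem:box}
with $\gamma=\beta-2$ and $\Lambda=\kappa_\beta L\tau^{\beta-1}$. For $\beta=2$ this is
immediate, since $\nabla f$ is $L$-Lipschitz. For $\beta>2$, put $H(s)=\nabla^2f(x+su)$, so
that $\nabla^2\psi(u)=\tau\E[r^2K(r)H(\tau r)]$. Assumption~\ref{ass:f} gives
\[
\norm{H^{(\ell-2)}(s)-H^{(\ell-2)}(0)}\le L\norm u^{\beta-2}|s|^{\beta-\ell}.
\]
Hence $H(s)$ is within $L\norm{su}^{\beta-2}$ of its Taylor polynomial of degree $\ell-2$ at
$0$. This polynomial does not contribute, by \eqref{eq:kernel}. Therefore
$\norm{\nabla^2\psi(u)}\le\Lambda\norm u^{\beta-2}$, as required.

By \eqref{eq:g}, \eqref{eq:iso} and $\E n=0$, we have
$\E g-\nabla f(x)=\frac d2\E[(\psi(\theta)-\psi(-\theta))\,n]$. For a unit vector $z$, the
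Cauchy--Schwarz inequality, the identity $\E\ip nz^2=1/d$ and Lemma~\ref{lem:box} yield
\[
\ip{\E g-\nabla f(x)}z^2\le\frac d4\,\E\big(\psi(\theta)-\psi(-\theta)\big)^2
\le20M_{2\beta}\Lambda^2.\qedhere
\]
\end{proof}

Testing the bias against a fixed direction already saves a factor $\sqrt d$ in \citet{NG22}.
Lemma~\ref{lem:box} saves the second one. \citet{Loginov26} use the spherical Poincar\'e
inequality in a similar way to control a systematic error. Our constant grows faster with
$\beta$ than those of \citet{ACPT23}. This affects only the unspecified constants in their
theorems.

\subsection{Variance of both randomizations}

Set $\V=4\kappa d$ for $p=2$ and $\V=36\kappa d$ for $p=1$. These are the values $\V_1$ in
\citet[Table~1]{ACPT23}. We keep them so that the step sizes are unchanged, although
$8\kappa d$ would do for $p=1$.

\begin{lemma}[Variance]\label{lem:var}
For both estimators and all $d\ge1$,
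\[
\E\norm{g_t}^2\le\V\,\E\norm{\nabla f(x_t)}^2+v_t,\qquad
v_t\triangleq20\kappa M_4\,d\bL^2\tau_t^2+\frac{\kappa d^2\sigma^2}{\tau_t^2}.
\]
\end{lemma}

\begin{proof}
Condition on $(x,\xi,\xi',r)$ and let $\phi(u)=f(x+\tau ru)$. Then
$\norm{\nabla\phi(0)}\le\tau\norm{\nabla f(x)}$, and $\nabla\phi$ is $\bL\tau^2$-Lipschitz.
Since $\phi(\theta)-\phi(-\theta)$ has mean zero, Lemma~\ref{lem:box} with $\gamma=0$ gives
\begin{align*}
\E\norm g^2&=\frac{d^2K(r)^2}{4\tau^2}
\Big(\E\big(\phi(\theta)-\phi(-\theta)\big)^2+(\xi-\xi')^2\Big)\\
&\le K(r)^2\Big(4M_2d\norm{\nabla f(x)}^2+20M_4d\bL^2\tau^2
+\frac{d^2(\xi-\xi')^2}{4\tau^2}\Big).
\end{align*}
Take the total expectation, using $\E(\xi-\xi')^2\le4\sigma^2$ and $4\kappa M_2d\le\V$.
\end{proof}

Taylor's formula alone would give $d^2\bL^2\tau_t^2$ in place of $d\bL^2\tau_t^2$. That is
enough when $T\gtrsim d^2$. The sharper term is what allows the shorter horizons in the
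theorems below, and it is where \citet{ACPT23} need their Poincar\'e inequalities.

\begin{remark}
Only \eqref{eq:g}, the symmetry of $(\theta,n)$ and the bounds on $M_q$ have been used. All
our results therefore extend to the random sign directions of \citet{Spall92}, that is, to
$\theta=n=\varepsilon/\sqrt d$, with $M_q=1$ and $\V=4\kappa d$.
\end{remark}

\section{Upper bounds}\label{sec:upper}

From now on, $x_t$ follows \eqref{eq:algo} with either estimator, and
$\delta_t\triangleq\E[f(x_t)-f^\star]$. The proofs use $g_t$ only through the inequalities of
Lemmas~\ref{lem:bias} and~\ref{lem:var}. Consequently, the bounds expressed in terms of $b_t$,
$v_t$ and $\V\ge1$ hold for any estimator that obeys such inequalities. For $\lambda>0$, let
\[
\cE_T(\lambda)\triangleq\frac1T\sum_{t=1}^T\Big(b_t^2+\frac{\lambda v_t}T\Big).
\]
When $\sigma>0$, we call the radii \emph{$\lambda$-balanced} if, for a constant $c\ge1$ and
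all $t\in[T]$,
\begin{equation}\label{eq:balanced}
c^{-1}\bar\tau_T\le\tau_t\le c\,\bar\tau_t,\qquad\text{where}\quad
\bar\tau_t\triangleq\Big(\frac{\lambda\sigma^2d^2}{L^2t}\Big)^{\frac1{2\beta}}.
\end{equation}
The parameters of \citet[Sections~4.2 and~4.3]{ACPT23} are of this kind, with $\lambda=\mu$
and $\lambda=1$ respectively, and with $c$ depending only on $\beta$ and $K$. Indeed, up to a
numerical factor, their $h_t^{2\beta}$ equals $\lambda\sigma^2\V_3/(b^2L^2s)$ with
$s\in\{t,T\}$. The ratio $\V_3/b^2$ from their Table~1 is of order $d^2$ for $p=2$ and of
order $d^{2+\beta}$ for $p=1$.

\begin{lemma}\label{lem:radii}
For $\lambda$-balanced radii and every $T\ge1$, we have $\cE_T(\lambda)\le C\cR_T(\lambda)$, where
\[
\cR_T(\lambda)\triangleq\Big(1+\frac{\bL^2}{\sigma^2}\cdot\frac{\bar\tau_T^4}d\Big)
L^{\frac2\beta}\Big(\frac{\lambda\sigma^2d^2}T\Big)^{\frac{\beta-1}\beta}.
\]
Moreover, $\bar\tau_T^4\le d$ as soon as $T\ge\lambda d^{2-\beta/2}\sigma^2/L^2$.
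\end{lemma}

\begin{proof}
We have $\bar\tau_t=(T/t)^{1/(2\beta)}\bar\tau_T$, and $\frac1T\sum_{t\le T}(T/t)^s\le1/(1-s)$
for $0\le s<1$. Together with \eqref{eq:moments}, this gives
\[
\cE_T(\lambda)\le C\Big(L^2\bar\tau_T^{2\beta-2}+\frac{\lambda d^2\sigma^2}{T\bar\tau_T^2}
+\frac{\lambda d\bL^2\bar\tau_T^2}T\Big).
\]
The first two terms both equal $L^{2/\beta}(\lambda\sigma^2d^2/T)^{(\beta-1)/\beta}$. The
third is the second multiplied by $\bL^2\bar\tau_T^4/(\sigma^2d)$. The last claim follows
from the definition of $\bar\tau_T$.
\end{proof}

\subsection{Only smoothness assumptions}

\begin{theorem}\label{thm:smooth}
Let $\Theta=\R^d$, $\eta_t=\eta\le1/(2\bL\V)$ and $\tau_t=\tau$. Let $S$ be uniform on $[T]$
and independent of the iterates. Then
\begin{equation}\label{eq:stationary}
\E\norm{\nabla f(x_S)}^2\le\frac{4\delta_1}{\eta T}+2(b_1^2+\bL\eta v_1).
\end{equation}
In particular, if $T\ge d^{1/\beta}$, $\tau=(d^2/T)^{1/(4\beta-2)}$ and
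$\eta=\min\{1/(2\bL\V),\,1/(T\tau^{2\beta-2})\}$, then
\[
\E\norm{\nabla f(x_S)}^2\le C\big((1+\bL)\delta_1+L^2+\bL^3+\bL\sigma^2\big)
\Big(\frac{d^2}T\Big)^{\frac{\beta-1}{2\beta-1}}.
\]
\end{theorem}

These are the parameters and the rate of \citet[Section~4.1]{ACPT23}. If $\sigma=0$, taking
$\eta=1/(2\bL\V)$ and $\tau$ small in \eqref{eq:stationary} gives their noiseless bound
$C\bL d(\delta_1+1)/T$.

\subsection{Smoothness and $\alpha$-gradient dominance}

\begin{theorem}\label{thm:PL}
Let $\Theta=\R^d$, let $f$ be $\alpha$-gradient dominant, and put $\mu=\bL/\alpha$. With
$\eta_t=\min\{1/(2\bL\V),\,4/(\alpha t)\}$ and arbitrary radii,
\[
\E[f(x_T)-f^\star]\le\frac{16\mu\V}T\,\delta_1+\frac{32}\alpha\,\cE_T(\mu).
\]
\end{theorem}

Lemma~\ref{lem:radii} now gives the rate.

\begin{corollary}\label{cor:PL}
If the radii in Theorem~\ref{thm:PL} are $\mu$-balanced, then for every $T\ge1$
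\[
\E[f(x_T)-f^\star]\le C\Big(\frac{\bL d}{\alpha T}\,\delta_1+\frac{\cR_T(\mu)}\alpha\Big).
\]
\end{corollary}

This is the theorem of \citet[Section~4.2]{ACPT23} with the values of their Table~1 inserted.
The factor $\bar\tau_T^4/d$ in $\cR_T(\mu)$ can be dropped when
$T\ge\mu d^{2-\beta/2}\sigma^2/L^2$. (Their corollary prints this threshold with $1/\alpha$
in place of $\mu$, whereas their theorem leads to $\mu$.) If $\sigma=0$, $\beta=2$ and
$L=\bL$, any radii with $\tau_t^2\le C/(\bL(1+\mu d)T)$ give $\cE_T(\mu)\le C\bL/T$, which
recovers their noiseless bound.

\subsection{Smoothness and strong convexity}

Let $x^\star$ be the minimizer of $f$ on $\Theta$, and let
$\hat x_T=\frac2{T(T+1)}\sum_{t\le T}t\,x_t$. Strong convexity gives
$\norm{x-x^\star}^2\le\frac2\alpha(f(x)-f^\star)$ on $\Theta$. Each bound below, multiplied by
$2/\alpha$, thus also bounds $\E\norm{\hat x_T-x^\star}^2$.

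\subsubsection{Unconstrained optimization}

\begin{theorem}\label{thm:sc}
Let $\Theta=\R^d$ and let $f$ be $\alpha$-strongly convex. With
$\eta_t=\min\{\bar\eta,\,4/(\alpha(t+1))\}$, where $0<\bar\eta\le1/(2\bL\V)$, and arbitrary radii,
\[
\E[f(\hat x_T)-f^\star]\le\frac{2\norm{x_1-x^\star}^2}{\bar\eta T}+\frac8\alpha\,\cE_T(1).
\]
\end{theorem}

Since $\alpha\le\bL$, the value $\bar\eta=\alpha/(8\bL^2\V)$ is allowed, and
Lemma~\ref{lem:radii} yields the following.

\begin{corollary}\label{cor:sc}
In Theorem~\ref{thm:sc}, take $\bar\eta=\alpha/(8\bL^2\V)$ and $1$-balanced radii. Then for
every $T\ge1$
\[
\E[f(\hat x_T)-f^\star]\le C\Big(\frac{\bL^2d}{\alpha T}\norm{x_1-x^\star}^2
+\frac{\cR_T(1)}\alpha\Big).
\]
For $T\ge d^{2-\beta/2}\sigma^2/L^2$, we have
$\cR_T(1)\le(1+\bL^2/\sigma^2)\,L^{2/\beta}(\sigma^2d^2/T)^{(\beta-1)/\beta}$.
\end{corollary}

This is the result of \citet[Section~4.3.1]{ACPT23}. Their proof uses steps twice as long as
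their statement. That variant is covered too, by applying Theorem~\ref{thm:sc} with
$\alpha/2$ in place of $\alpha$. The largest choice, $\bar\eta=1/(2\bL\V)$, reduces the first
term by a factor of order $\bL/\alpha$.

\subsubsection{Constrained optimization}

\begin{theorem}\label{thm:constrained}
Let $f$ be $\alpha$-strongly convex, with $\norm{\nabla f}\le G$ on $\Theta$. With
$\eta_t=4/(\alpha(t+1))$ and arbitrary radii,
\[
\E[f(\hat x_T)-f^\star]\le\frac{4\V G^2}{\alpha T}+\frac4\alpha\,\cE_T(1).
\]
For $1$-balanced radii, the last term is at most $C\cR_T(1)/\alpha$.
\end{theorem}

The choice $\tau_t=\bar\tau_t$ does not require knowledge of $T$. This is the result of
\citet[Section~4.3.2]{ACPT23}. Their statement has an extra factor $\bL^2$ in the first
term. It is a misprint, as it does not appear in their proof and is incompatible with
rescaling $f$.

\appendix

\section{A technical lemma}

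The next lemma is a variant of the weighted telescoping of \citet{LSB12}, \citet{KNS16} and
\citet{Stich19}. We weight step $t$ by the inverse of the step size, whether or not that step
size has started to decrease. This removes the need for separate cases.

\begin{lemma}\label{lem:sum}
Let $t_0\ge0$, $j\in\{0,1\}$ and $m_t=\max\{t+j,t_0\}$. Suppose that nonnegative numbers
$a_t,u_t,P_t,Q_t$ satisfy
\[
a_t+m_tu_{t+1}\le(m_t-2)u_t+P_t+Q_t/m_t,\qquad t\in[T].
\]
Then
\[
\frac1{T^2}\sum_{t=1}^Tt\,a_t+u_{T+1}
\le\frac{t_0u_1}T+\frac1T\sum_{t=1}^T\Big(P_t+\frac{Q_t}T\Big).
\]
\end{lemma}

\begin{proof}
Multiply the $t$th inequality by $m_t$ and sum. For $t\ge2$ we have
$m_t(m_t-2)\le(m_t-1)^2\le m_{t-1}^2$, and $m_1(m_1-2)\le m_Tt_0$. The sum therefore
telescopes to
\[
\sum_{t=1}^Tm_ta_t+m_T^2u_{T+1}\le m_Tt_0u_1+\sum_{t=1}^T(m_TP_t+Q_t).
\]
Divide by $Tm_T$. It remains to note that $m_T\ge T$, and that $m_t/m_T\ge t/T$ because
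$m_t/t$ is nonincreasing.
\end{proof}

\section{Upper bounds}

The one-step inequalities below are standard; see \citet{GL13} and \citet{ACPT23}. All
expectations are finite, since Lemma~\ref{lem:var} gives $\E\norm{x_t}^2<\infty$ by
induction. We write $\bar g_t=\E[g_t\mid x_t]$.

\subsection{Only smoothness assumptions}

Let $\Theta=\R^d$ and $\eta_t\le1/(2\bL\V)$. Lemma~\ref{lem:bias} gives
$\ip{\nabla f(x_t)}{\bar g_t}\ge\frac12\norm{\nabla f(x_t)}^2-\frac12b_t^2$. Combining this
with \eqref{eq:smooth} and Lemma~\ref{lem:var}, we obtain
\begin{equation}\label{eq:descent}
\delta_{t+1}\le\delta_t-\frac{\eta_t}4\,\E\norm{\nabla f(x_t)}^2
+\frac{\eta_t}2\big(b_t^2+\bL\eta_tv_t\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Summing \eqref{eq:descent} over $t\in[T]$ gives \eqref{eq:stationary}. For the second claim,
let $\rho=\tau^{2\beta-2}$ be the target rate, so that $d^2/T=\rho^2\tau^2$ and
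$b_1^2\le CL^2\rho$. The condition $T\ge d^{1/\beta}$ means $\tau^{2\beta}\le d$. It implies
$d/T=\rho\tau^{2\beta}/d\le\rho$ and $\tau^4\le d$. Hence
\[
\frac1{\eta T}\le\frac{2\bL\V}T+\rho\le C(1+\bL)\rho,\qquad
\eta v_1\le\frac{C(\bL^2+\sigma^2)d^2}{T\rho\,\tau^2}=C(\bL^2+\sigma^2)\rho .
\]
Insert these bounds in \eqref{eq:stationary}.
\end{proof}

\subsection{Smoothness and $\alpha$-gradient dominance}

\begin{proof}[Proof of Theorem~\ref{thm:PL}]
We have $\eta_t=4/(\alpha m_t)$ with $m_t=\max\{t,t_0\}$ and $t_0=8\mu\V$. By gradient
dominance, \eqref{eq:descent} becomes
\[
m_t\delta_{t+1}\le(m_t-2)\delta_t+\frac{2b_t^2}\alpha+\frac{8\mu v_t}{\alpha m_t}.
\]
For $T\ge2$, Lemma~\ref{lem:sum} with $a_t=0$ and horizon $T-1$ yields
$\delta_T\le\frac{t_0\delta_1}{T-1}+\frac8\alpha\cE_{T-1}(\mu)$. This suffices, since
$T-1\ge T/2$ and therefore $\cE_{T-1}(\mu)\le4\cE_T(\mu)$. For $T=1$ the claim is trivial:
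either $\delta_1=0$, or $\mu\ge1$ by \eqref{eq:self}.
\end{proof}

\subsection{Smoothness and $\alpha$-strong convexity}

\begin{proof}[Proof of Theorems~\ref{thm:sc} and~\ref{thm:constrained}]
In both cases $\eta_t=4/(\alpha m_t)$ with $m_t=\max\{t+1,t_0\}$. Here
$t_0=4/(\alpha\bar\eta)$ in Theorem~\ref{thm:sc} and $t_0=0$ in
Theorem~\ref{thm:constrained}. The projection does not increase the distance to $x^\star$, so
\[
\norm{x_{t+1}-x^\star}^2\le\norm{x_t-x^\star}^2-2\eta_t\ip{g_t}{x_t-x^\star}
+\eta_t^2\norm{g_t}^2 .
\]
Strong convexity, Lemma~\ref{lem:bias} and the inequality
$b_ts\le\frac\alpha4s^2+b_t^2/\alpha$ give
\[
\ip{\bar g_t}{x_t-x^\star}\ge f(x_t)-f^\star+\frac\alpha4\norm{x_t-x^\star}^2
-\frac{b_t^2}\alpha .
\]
Put $u_t=\frac\alpha4\E\norm{x_t-x^\star}^2$. Taking expectations, dividing by $\eta_t$ and
using Lemma~\ref{lem:var}, we find
\[
2\delta_t+m_tu_{t+1}\le(m_t-2)u_t+\frac{2b_t^2}\alpha+\frac{4v_t}{\alpha m_t}
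+\eta_t\V\,\E\norm{\nabla f(x_t)}^2 .
\]

In Theorem~\ref{thm:sc}, the last term is at most $\delta_t$, by \eqref{eq:self} and
$\eta_t\le1/(2\bL\V)$. Lemma~\ref{lem:sum} with $a_t=\delta_t$ gives
\[
\frac1{T^2}\sum_{t=1}^Tt\,\delta_t\le\frac{\norm{x_1-x^\star}^2}{\bar\eta T}
+\frac4\alpha\,\cE_T(1).
\]
In Theorem~\ref{thm:constrained}, the last term is at most $4\V G^2/(\alpha m_t)$.
Lemma~\ref{lem:sum} with $a_t=2\delta_t$ gives
\[
\frac2{T^2}\sum_{t=1}^Tt\,\delta_t\le\frac{4\V G^2}{\alpha T}+\frac4\alpha\,\cE_T(1).
\]
Both theorems follow, because $\E[f(\hat x_T)-f^\star]\le\frac2{T^2}\sum_{t\le T}t\,\delta_t$
by convexity. The last claim of Theorem~\ref{thm:constrained} is Lemma~\ref{lem:radii}.
\end{proof}

\end{document}
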